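\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Uniqueness of cylindrical blowups]{Uniqueness of cylindrical blowups by first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colding and Minicozzi that cylindrical blowups of mean curvature flow are unique, in any dimension and codimension. The estimates compare the flow with a cylinder only in $C^1$ and only on a ball of fixed size. The rest of the flow is controlled by an integral identity that has the right sign at infinity.
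\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow (MCF) has just one blowup at a cylindrical singularity. Colding and Minicozzi proved this for hypersurfaces in \cite{CM2} and for all codimensions in \cite{CM3}. This paper derives their theorem from the first variation formula, applied to a few explicit vector fields, and one compactness argument.

By a \emph{cylinder} we mean a rotation of $\Sph^k_{\sqrt{2k}}\times\RR^{n-k}\subset\RR^N$, with multiplicity one, where $1\le k\le n<N$. A MCF may be smooth or, more generally, an integral Brakke flow. We assume that it has bounded area ratios. This is the entropy bound assumed in \cite{CM3}, and it is automatic when the flow starts at a closed submanifold.

\begin{Thm}\label{t:main}
Let $M^n_t\subset\RR^N$ be a MCF. If one tangent flow at a point is $\sqrt{-t}\,\cC$ for a cylinder $\cC$, then every tangent flow at that point is $\sqrt{-t}\,\cC$.
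\end{Thm}

In particular, neither the axis nor the $(n+1)$-plane containing the cylinder depends on the sequence of rescalings.

Compact blowups can be treated by Simon's method, \cite{S1}, \cite{Sc}. Cylinders are harder for two reasons: the flow is a graph over only a bounded part of the cylinder, and some Jacobi fields are not integrable. Building on their work with Ilmanen, \cite{CIM}, Colding and Minicozzi alternate an extension step and an improvement step to make the graphical region grow. In higher codimension, their improvement step rests on a Simons identity and on a second order analysis of a new curvature term. Zhu, \cite{Z}, kept the iteration and obtained the improvement from a Taylor expansion of the shrinker equation. For hypersurfaces, Ghosh, \cite{G}, used comparison flows, a non-concentration estimate and a three annulus lemma. Bamler and Lai, \cite{BL}, gave a proof in all codimensions that uses pseudolocality and a moving gauge to reduce the flow to ordinary differential inequalities.

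The proof here has no iteration in the radius and no estimate on a growing region. It does not use the second fundamental form, higher derivative bounds, or any result from these papers.

\subsection{The key identity}

We will see that, for every shrinker $\Sigma^n\subset\RR^N$ and every constant vector $v$,
\begin{equation}\label{e:intro}
\int_\Sigma\left(|x|^2-2n\right)|v^\perp|^2\,\e^{-\frac{|x|^2}{4}}=0\,.
\end{equation}
Off shrinkers, the error is bounded by the $L^2$ norm of the velocity of the rescaled flow. When $v$ points along the axis of a nearby cylinder, $|v^\perp|$ measures how much $\Sigma$ tilts, and \eqref{e:intro} deals with both difficulties. The weight $|x|^2-2n$ is positive outside a fixed ball, so the tilt cannot concentrate at infinity, however $\Sigma$ looks there. Moreover, summed over the directions of the axis, the integral is positive definite on the non-integrable Jacobi fields, so these are ruled out as well.

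\subsection{Overview of the key steps}

Let $\Sigma_t$ be the rescaled flow, $\phi$ its velocity and $F$ the Gaussian area, so that $\frac{d}{dt}F=-\|\phi\|^2$ in the smooth case. If $\Sigma$ is close to a cylinder, then the eigenspaces of its Gaussian second moment pick out a particular cylinder $\cC(\Sigma)$. Let $E$ be the distance to $\cC(\Sigma)$ defined in \eqref{e:E}. There are three estimates:
\begin{align}
E^2&\lesssim\|\phi\|\,,\label{e:o1}\\
|F(\Sigma)-F(\cC)|&\lesssim\|\phi\|\,,\label{e:o2}\\
\left|\tfrac{d}{dt}\,\cC(\Sigma_t)\right|&\lesssim\|\phi\|^{\frac32}\,.\label{e:o3}
\end{align}
The first, Proposition \ref{p:dist}, comes from \eqref{e:intro}. The second, Proposition \ref{p:grad}, follows from the first and two more vector fields. The third holds in the integrated form given in Theorem \ref{t:discrete}. It reflects the rotation invariance of $F$, which makes the cylinder move more slowly than the flow.

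The exponent in \eqref{e:o2} is too small to make $\|\phi\|$ integrable in time, and we do not recover the stronger gradient inequalities of \cite{CM3}, \cite{Z} or the asymptotics of \cite{BL}. However, \eqref{e:o2} does give $\|\phi\|^{3/2}\lesssim-\frac{d}{dt}\sqrt{F(\Sigma_t)-F(\cC)}$. By \eqref{e:o3}, this is all that uniqueness requires.

\subsection{Related ideas}

We have not found \eqref{e:intro} in the literature, but it is a relative of the moment identities in lemma $3.25$ of \cite{CM1}. The second order obstruction that it encodes is known; it was computed by Taylor expansion in \cite{Z}. In Ricci flow, a radial obstruction plays this role in \cite{FL}, \cite{L}. Using a first variation identity to prevent concentration, and then blowing up to a Jacobi field, goes back to Simon's work on cylindrical tangent cones, \cite{S2}. That the rotation is of higher order than the perturbation is also used in \cite{BL}. The first vector field in Section \ref{s:grad} solves Stein's equation, \cite{St}, and the final summation is that of {\L}ojasiewicz.

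\section{First variation identities}\label{s:first}

Fix $k$, $n$, $N$ and a constant $\lambda_0$, and set $m=n-k$. Constants $C$ depend only on these. Let $\Sigma$ be an integral $n$-varifold in $\RR^N$, for instance a properly immersed submanifold, whose area measure $\mu$ satisfies
\begin{equation}\label{e:area}
\mu(B_r(x))\le\lambda_0\,r^n\quad\text{for all $x$ and $r$}\,.
\end{equation}
Set $d\nu=(4\pi)^{-\frac n2}\,\e^{-\frac{|x|^2}{4}}\,d\mu$ and $F(\Sigma)=\int_\Sigma d\nu$, and let $\|\cdot\|$ be the norm in $L^2(\nu)$. By \eqref{e:area}, each moment of $\nu$ is bounded. All cylinders have the same Gaussian area $F_k$.

We write $v^T$ and $v^\perp$ for the tangential and normal parts of a vector, $D$ for the Euclidean derivative, and $\nabla$ for the tangential one. Until Section \ref{s:unique}, we assume that $\Sigma$ has a generalized mean curvature vector $\bH$ and that
\[
\phi=\bH+\tfrac12\,x^\perp
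\]
has $\|\phi\|<\infty$. The field $\phi$ is normal almost everywhere (chapter $5$ of \cite{B}), and $\Sigma$ is a \emph{shrinker} if $\phi=0$. The first variation formula, applied to $\e^{-|x|^2/4}X$, says that
\begin{equation}\label{e:fv}
\int_\Sigma\left(\dv_\Sigma X-\tfrac12\langle x,X\rangle\right)d\nu=-\int_\Sigma\langle\phi,X\rangle\,d\nu\,.
\end{equation}
By \eqref{e:area}, this holds for each $C^1$ vector field $X$ such that $X$ and $DX$ grow polynomially.

The main result of this section is the general form of \eqref{e:intro}.

\begin{Pro}\label{p:key}
For every unit vector $v\in\RR^N$,
\[
\left|\int_\Sigma(|x|^2-2n)\,|v^T|^2\,d\nu\right|+\left|\int_\Sigma(|x|^2-2n)\,|v^\perp|^2\,d\nu\right|\le C\,\|\phi\|\,.
\]
\end{Pro}

\begin{proof}
Set $\ell=\langle x,v\rangle$, $s=|x|^2-2n$ and $X=\ell^2\,x-s\,\ell\,v$. Then
\begin{align*}
\dv_\Sigma X&=n\,\ell^2+2\ell\,\langle v^T,x\rangle-2\ell\,\langle x^T,v\rangle-s\,|v^T|^2=n\,\ell^2-s\,|v^T|^2\,,\\
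\tfrac12\langle x,X\rangle&=\tfrac12\,\ell^2\,(|x|^2-s)=n\,\ell^2\,.
\end{align*}
Thus \eqref{e:fv} gives $\int s\,|v^T|^2\,d\nu=\int\langle\phi,X\rangle\,d\nu$. Using the vector field $x$ instead gives $\int s\,d\nu=2\int\langle\phi,x\rangle\,d\nu$. Both right-hand sides are at most $C\|\phi\|$ in absolute value, and $|v^\perp|^2=1-|v^T|^2$.
\end{proof}

\subsection{The second moment}

Define linear maps $Q=Q(\Sigma)$ and $S=S(\Sigma)$ of $\RR^N$ by
\[
Qv=\int_\Sigma\langle x,v\rangle\,x\,d\nu\,,\qquad Sv=\int_\Sigma\langle x,v\rangle\,\phi\,d\nu\,.
\]
Clearly $|S|\le C\|\phi\|$, where $|\cdot|$ is the Hilbert--Schmidt norm. The symmetry of $S$ in the next lemma is the rotation invariance of $F$.

\begin{Lem}\label{l:moment}
The map $S$ is symmetric, and
\begin{equation}\label{e:S}
Sv=\tfrac12\,Qv-\int_\Sigma v^T\,d\nu=\int_\Sigma\langle\phi,v^\perp\rangle\,x\,d\nu\,.
\end{equation}
\end{Lem}

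\begin{proof}
The first equality is \eqref{e:fv} for $X=\langle x,v\rangle\,b$, with $b$ constant. It shows that $S$ is symmetric. Hence $\langle Sv,b\rangle=\langle Sb,v\rangle=\int\langle x,b\rangle\langle\phi,v\rangle\,d\nu$, and the second equality follows since $\phi$ is normal.
\end{proof}

\subsection{The cylinder associated to $\Sigma$}

A cylinder $\cC$ is the same thing as an orthogonal splitting $\RR^N=W\oplus Y\oplus Z$ with $\dim W=k+1$ and $\dim Y=m$. Writing $x=w+y+z$ accordingly,
\[
\cC=\{u=0,\ z=0\}\,,\qquad\text{where }u=\frac{|w|^2}{2k}-1\,.
\]
The spaces $Y$ and $Z$ may be zero. Given a pair of functions $U=(u,z):\cC\to\RR\times Z$, its \emph{graph} is the image of
\begin{equation}\label{e:G}
G(w,y)=\sqrt{1+u}\;w+y+z\,.
\end{equation}
The notation is consistent: $G$ pulls back the functions $u$ and $z$ on $\RR^N$ to the components of $U$. We say that $\Sigma$ is \emph{$\epsilon$-close} to $\cC$ if, in $B_{1/\epsilon}$, it agrees with the multiplicity one graph of some $U$ with $\|U\|_{C^1}\le\epsilon$.

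The map $Q(\cC)$ acts on $W$, $Y$ and $Z$ by the three distinct scalars $\frac{2k}{k+1}F_k$, $2F_k$ and $0$. If $Q(\Sigma)$ is within a small fixed distance of $Q(\cC)$ for some $\cC$, then its eigenvalues lie in three uniformly separated intervals around these numbers. The corresponding sums of eigenspaces split $\RR^N$, and so define a cylinder $\cC(\Sigma)$. This depends continuously on $Q(\Sigma)$, and it equals $\Sigma$ when $\Sigma$ is a cylinder.

\begin{Def}
$\Sigma$ is \emph{$\epsilon$-cylindrical} if $\cC(\Sigma)$ is defined and $\Sigma$ is $\epsilon$-close to it.
\end{Def}

Suppose that $\Sigma_i$ is $\epsilon_i$-close to $\cC$ with $\epsilon_i\to0$. Then $Q(\Sigma_i)\to Q(\cC)$ by \eqref{e:area}, so $\cC(\Sigma_i)\to\cC$. Hence, for any $\epsilon>0$, $\Sigma_i$ is $\epsilon$-cylindrical once $i$ is large.

For an $\epsilon$-cylindrical $\Sigma$, the splitting and $U$ will always be those of $\cC=\cC(\Sigma)$. Let $e_j$ and $e_\alpha$ be orthonormal bases of $Y$ and $Z$, and define the \emph{tilt} $\sigma\ge0$ on all of $\Sigma$ by
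\[
\sigma^2=\sum_j|e_j^\perp|^2+\sum_\alpha|e_\alpha^T|^2\,.
\]
Proposition \ref{p:key} gives
\begin{equation}\label{e:key}
\int_\Sigma(|x|^2-2n)\,\sigma^2\,d\nu\le C\,\|\phi\|\,.
\end{equation}
Since $Q$ preserves the splitting, \eqref{e:S} gives
\begin{equation}\label{e:orth}
\left|\int_\Sigma\langle v^T,b\rangle\,d\nu\right|\le C\,\|\phi\|\quad\text{for unit vectors $v$, $b$ in different summands}\,.
\end{equation}

Finally, let $\cL$ be the drift Laplacian, defined weakly by $\int\eta\,\cL\psi\,d\nu=-\int\langle\nabla\eta,\nabla\psi\rangle\,d\nu$ for all $\eta\in C^1_c$.

\begin{Lem}\label{l:eqs}
On $\Sigma$, we have $\cL z_\alpha+\frac12z_\alpha=\langle\phi,e_\alpha\rangle$ and
\[
k\,(\cL u+u)=\sum_j|e_j^\perp|^2-\sum_\alpha|e_\alpha^T|^2+\langle\phi,w\rangle\,.
\]
\end{Lem}

\begin{proof}
Taking $X=\eta\,D\psi$ in \eqref{e:fv} gives $\cL\psi=\dv_\Sigma D\psi-\frac12\langle x,D\psi\rangle+\langle\phi,D\psi\rangle$. Apply this to $z_\alpha$ and to $u$. For the latter, $Du=w/k$ and
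\[
\dv_\Sigma w=n-\sum_j|e_j^T|^2-\sum_\alpha|e_\alpha^T|^2=k+\sum_j|e_j^\perp|^2-\sum_\alpha|e_\alpha^T|^2\,.\qedhere
\]
\end{proof}

\section{Jacobi fields on a cylinder}

In this section all functions and integrals are on a fixed cylinder $\cC$. Let $\partial_j$ be the derivative in the direction $e_j$ and $\nabla_y$ the gradient along $Y$. The kernel of the linearized equations is well known. The point of the next lemma is the sign in \eqref{e:pos}.

\begin{Lem}\label{l:jacobi}
Suppose that $u,z_\alpha\in L^2(\nu)$ satisfy $\cL u+u=0$ and $\cL z_\alpha+\frac12z_\alpha=0$, and that
\begin{equation}\label{e:norot}
\int(\partial_ju)\,w\,d\nu=0\,,\qquad\int\nabla z_\alpha\,d\nu=0\qquad\text{for all $j$ and $\alpha$}\,.
\end{equation}
Then $z=0$ and $u=\langle ay,y\rangle-2\Tr a$ for a symmetric linear map $a$ of $Y$. Moreover,
\begin{equation}\label{e:pos}
\int(|x|^2-2n)\,|\nabla_yu|^2\,d\nu=32\,F_k\,|a|^2\,.
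\end{equation}
\end{Lem}

\begin{proof}
Products of a spherical harmonic of degree $p$ and a Hermite polynomial of degree $q$ give an orthogonal basis of $L^2(\nu)$, on which $-\cL$ has eigenvalues $\frac{p(p+k-1)}{2k}+\frac q2$. A cutoff argument shows that our solutions have gradient in $L^2(\nu)$, so we can integrate by parts against this basis. The eigenvalue $\frac12$ occurs only for $(p,q)=(1,0),(0,1)$, and the eigenvalue $1$ only for $(p,q)=(0,2),(1,1)$. Therefore
\[
z_\alpha=\langle b_\alpha,x\rangle\,,\qquad u=\langle ay,y\rangle-2\Tr a+\sum_jy_j\,\langle c_j,w\rangle\,,
\]
with $b_\alpha\in W\oplus Y$ and $c_j\in W$. Pairing \eqref{e:norot} with $c_j$ and $b_\alpha$ gives $\int\langle c_j,w\rangle^2\,d\nu=0$ and $\int|b_\alpha^T|^2\,d\nu=0$. Hence $c_j=0$ and $b_\alpha=0$.

Choose the $e_j$ to diagonalize $a$, with eigenvalues $a_j$. On $\cC$ we have $|x|^2-2n=\sum_j(y_j^2-2)$ and $|\nabla_yu|^2=4\sum_ja_j^2\,y_j^2$. Under $\nu/F_k$, the $y_j$ are independent Gaussians with second moment $2$ and fourth moment $12$. Thus $(|x|^2-2n)\,y_j^2$ has mean $12-4=8$, which gives \eqref{e:pos}.
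\end{proof}

\section{Distance to a cylinder}

Let $\cC_\rho=\cC\cap\{|y|\le\rho\}$. For an $\epsilon$-cylindrical $\Sigma$, define $E\ge0$ by
\begin{equation}\label{e:E}
E^2=\int_\Sigma(1+|x|^2)\,\sigma^2\,d\nu+\int_{\cC_1}\left(|U|^2+|\nabla U|^2\right)d\nu\,.
\end{equation}
The next proposition is the main estimate of the paper. The first integral in \eqref{e:E} is over all of $\Sigma$, even though only \eqref{e:area} is assumed outside $B_{1/\epsilon}$.

\begin{Pro}\label{p:dist}
There exist $\epsilon>0$ and $C$ so that $E^2\le C\,\|\phi\|$ whenever $\Sigma$ is $\epsilon$-cylindrical.
\end{Pro}

\begin{proof}
If not, then there are $\frac1i$-cylindrical $\Sigma_i$ with $E_i^2>i\,\|\phi_i\|$. After rotating, $\cC(\Sigma_i)$ is a fixed cylinder $\cC$. The $E_i$ are positive and bounded, so
\begin{equation}\label{e:small}
\|\phi_i\|/E_i^2\to0\qquad\text{and}\qquad\|\phi_i\|/E_i\to0\,.
\end{equation}

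Use \eqref{e:G} to identify the graphical part of $\Sigma_i$ with part of $\cC$. On each $\cC_\rho$, the tangent planes, the metrics and the densities of the measures $\nu$ converge uniformly to those of $\cC$. We omit the index $i$ where this causes no confusion. The vector
\[
\partial_jG=e_j+\frac{\partial_ju}{2\sqrt{1+u}}\,w+\partial_jz
\]
is tangent to $\Sigma_i$, and its last two terms are normal to $\cC$. Also, $e_\alpha^T$ is the gradient of $z_\alpha$ on $\Sigma_i$. Therefore, uniformly on each $\cC_\rho$,
\begin{equation}\label{e:tilt}
e_j^\perp=-\tfrac12(\partial_ju)\,w-\partial_jz+o(1)\,|\partial_jU|\,,\qquad e_\alpha^T=\nabla z_\alpha+o(1)\,|\nabla z_\alpha|\,,
\end{equation}
with derivatives taken on $\cC$. In particular,
\begin{equation}\label{e:tilt2}
\sigma^2=(1+o(1))\left(\tfrac k2\,|\nabla_yu|^2+|\nabla_yz|^2+|\nabla z|^2\right).
\end{equation}

\emph{Step 1: A subsequence of $U_i/E_i$ converges to a Jacobi field.}
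The Gaussian measure restricted to a ball satisfies a Poincar\'e inequality whose constant does not depend on the ball, \cite{BrL}. Apply it in the $y$ variables, and use the unit ball to bound the mean. For $\rho\ge1$ and $i$ large depending on $\rho$, this and \eqref{e:tilt2} give
\begin{equation}\label{e:L2}
\int_{\cC_\rho}|U_i|^2\,d\nu\le C\int_{\cC_1}|U_i|^2\,d\nu+C\int_{\cC_\rho}|\nabla_yU_i|^2\,d\nu\le C\,E_i^2\,,
\end{equation}
where $C$ does not depend on $\rho$.

Let $h_i$ be a component of $U_i/E_i$. By Lemma \ref{l:eqs}, for test functions $\eta$ supported in $\cC_\rho$,
\begin{equation}\label{e:weak}
\int_{\Sigma_i}\left(\langle\nabla h_i,\nabla\eta\rangle-c\,h_i\,\eta\right)d\nu=\int_{\Sigma_i}f_i\,\eta\,d\nu\,,
\end{equation}
where $c$ is $1$ or $\frac12$ and $|f_i|\le C(\sigma^2+|\phi_i|)/E_i$. We have $\|\sigma\|\le E_i$, and $\sigma\to0$ uniformly on $\cC_\rho$. Together with \eqref{e:small}, this shows that $f_i\to0$ in $L^2(\cC_\rho)$.

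Let $\chi$ be a cutoff function. Taking $\eta=\chi^2h_i$ in \eqref{e:weak} and using \eqref{e:L2} bounds $h_i$ in $W^{1,2}_{loc}$. A subsequence thus converges, weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$, to a smooth solution $h$ of $\cL h+c\,h=0$ on $\cC$. By \eqref{e:L2}, $h\in L^2(\nu)$. Taking $\eta=\chi^2(h_i-h)$ gives $\int\chi^2\langle\nabla h_i,\nabla(h_i-h)\rangle\,d\nu\to0$, so the convergence is strong in $W^{1,2}_{loc}$. Call the limit $\bar U=(\bar u,\bar z)$.

\emph{Step 2: The limit has no rotational part.}
Fix unit vectors $b\in W$ and $b'\in W\oplus Y$. Since $\langle e_j^\perp,b\rangle=-\langle e_j^T,b\rangle$, \eqref{e:orth} and \eqref{e:small} give
\[
E_i^{-1}\int_{\Sigma_i}\langle e_j^\perp,b\rangle\,d\nu\to0\,,\qquad E_i^{-1}\int_{\Sigma_i}\langle e_\alpha^T,b'\rangle\,d\nu\to0\,.
\]
The part of $\Sigma_i$ outside $B_\rho$ contributes at most $(\rho E_i)^{-1}\int|x|\,\sigma\,d\nu\le C/\rho$ to each of these. Using \eqref{e:tilt} inside $B_\rho$, let $i\to\infty$ and then $\rho\to\infty$. This shows that $\bar U$ satisfies \eqref{e:norot}. By Lemma \ref{l:jacobi}, $\bar z=0$ and $\bar u=\langle ay,y\rangle-2\Tr a$.

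\emph{Step 3: The contradiction.}
Take $\rho^2\ge4n+1$, so that $|x|^2-2n\ge\frac12(1+|x|^2)$ outside $B_\rho$. Divide \eqref{e:key} by $E_i^2$ and let $i\to\infty$. By \eqref{e:small}, \eqref{e:tilt2} and the strong convergence,
\begin{equation}\label{e:both}
k\int_{\cC\cap B_\rho}(|x|^2-2n)\,|\nabla_y\bar u|^2\,d\nu+\limsup_{i\to\infty}\,E_i^{-2}\int_{\Sigma_i\setminus B_\rho}(1+|x|^2)\,\sigma^2\,d\nu\le0\,.
\end{equation}
Dropping the second term and letting $\rho\to\infty$, \eqref{e:pos} gives $a=0$. Thus $\bar U=0$.

Now fix $\rho$. By \eqref{e:both}, the contribution to $E_i^2$ from outside $B_\rho$ is $o(E_i^2)$. The remaining contributions are also $o(E_i^2)$, by \eqref{e:tilt2} and since $U_i/E_i\to0$ in $W^{1,2}_{loc}$. Hence $E_i^2=o(E_i^2)$, which is impossible.
\end{proof}

It follows that $S$ is better than linear in $\phi$ on $Y$ and $Z$. This is what will slow down the motion of the cylinder.

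\begin{Cor}\label{c:S}
If $\Sigma$ is $\epsilon$-cylindrical, then $|Sv|\le C\,\|\phi\|^{\frac32}\,|v|$ for all $v\in Y\oplus Z$.
\end{Cor}

\begin{proof}
The last expression in \eqref{e:S} gives $|Se_j|\le\int|x|\,\sigma\,|\phi|\,d\nu\le E\,\|\phi\|$. The definition of $S$ gives $|Se_\alpha|\le\|z_\alpha\|\,\|\phi\|$, where, by \eqref{e:S},
\[
\|z_\alpha\|^2=\langle Qe_\alpha,e_\alpha\rangle=2\,\|e_\alpha^T\|^2+2\,\langle Se_\alpha,e_\alpha\rangle\le2E^2+C\,\|\phi\|\,.
\]
Now apply Proposition \ref{p:dist}.
\end{proof}

\section{A gradient inequality}\label{s:grad}

We next bound the Gaussian area in terms of $\phi$. The case $\phi=0$ is the rigidity of cylinders, first proven for hypersurfaces in \cite{CIM}.

\begin{Pro}\label{p:grad}
There exist $\epsilon>0$ and $C$ so that if $\Sigma$ is $\epsilon$-cylindrical, then
\begin{equation}\label{e:grad}
|F(\Sigma)-F_k|\le C\,\|\phi\|\,.
\end{equation}
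If, in addition, $\phi=0$, then $\Sigma$ is a cylinder.
\end{Pro}

Fix a smooth radial function $g=g(y)\ge0$, with compact support in $\{|y|<1\}$, such that
\begin{equation}\label{e:g}
\int_Y(g-1)\,\e^{-\frac{|y|^2}{4}}\,dy=0\,.
\end{equation}
When $m=0$, take $g=1$. The next lemma shows that little is lost by using $g$ to localize $F$.

\begin{Lem}\label{l:stein}
If $\Sigma$ is $\epsilon$-cylindrical, then $\left|F(\Sigma)-\int_\Sigma g\,d\nu\right|\le C\left(E^2+\|\phi\|\right)$.
\end{Lem}

\begin{proof}
We can assume that $m\ge1$. Define a smooth radial function $h$ on $Y$ by
\[
h(y)=\int_0^1\left(g(sy)-1\right)s^{m-1}\,\e^{\frac{(1-s^2)|y|^2}{4}}\,ds\,.
\]
With $r=|y|$, this says that $r^m\,\e^{-r^2/4}\,h=\int_0^r(g(s)-1)\,s^{m-1}\,\e^{-s^2/4}\,ds$. Differentiating, we see that $X=h\,y$ satisfies
\begin{equation}\label{e:stein}
\dv_YX-\tfrac12\langle y,X\rangle=m\,h+r\,h'-\tfrac12\,r^2\,h=g-1\,.
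\end{equation}
For $r\ge1$, \eqref{e:g} gives $h=\int_1^\infty s^{m-1}\,\e^{(1-s^2)r^2/4}\,ds$, which is positive and decreasing in $r$. Thus $h$ is bounded, and then $|DX|\le C(1+r^2)$ by \eqref{e:stein}.

Regard $X$ as a vector field on $\RR^N$. It depends only on $y$ and takes values in $Y$, so
\[
\left|\dv_\Sigma X-\dv_YX\right|=\Big|\sum_{j,l}\partial_lX_j\,\langle e_l^\perp,e_j^\perp\rangle\Big|\le C\,(1+|x|^2)\,\sigma^2\,.
\]
The lemma follows from this, \eqref{e:stein} and \eqref{e:fv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:grad}]
Since $F$ is bounded, we can assume that $\|\phi\|\le1$. For small $\epsilon$, the part of $\Sigma$ in $\{|y|\le1\}$ has two pieces that are a positive distance apart. One is the graph $G(\cC_1)$. The other, $\Sigma'$, lies outside $B_{1/\epsilon}$.

On the graph, $G$ preserves $y$ and $|G|^2=|x|^2+2ku+|z|^2$. The pullback metric is $(1+u)\,g_{\Sph}+dy^2+\frac{k}{2(1+u)}\,du^2+dz^2$, where $g_{\Sph}$ is the metric of $\Sph^k_{\sqrt{2k}}$. Hence the pullback of $\nu$ is the measure $\nu$ of $\cC$ times
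\[
(1+u)^{\frac k2}\,\e^{-\frac{ku}{2}-\frac{|z|^2}{4}}\left(1+O(|\nabla U|^2)\right)=1+O\left(|U|^2+|\nabla U|^2\right).
\]
Since $\int_\cC g\,d\nu=F_k$ by \eqref{e:g}, we get
\begin{equation}\label{e:near}
\Big|\int_{G(\cC_1)}g\,d\nu-F_k\Big|\le C\,E^2\,.
\end{equation}

On $\Sigma'$, the vector $\xi=w+z$ has $|\xi|^2\ge\epsilon^{-2}-1\ge4(n+1)$. Use \eqref{e:fv} with a vector field $X$ that equals $g\,\xi$ near $\Sigma'$ and vanishes near the rest of $\Sigma$. Since $Dg\in Y$ is orthogonal to $\xi$,
\[
\dv_\Sigma(g\,\xi)=g\,\dv_\Sigma\xi-\langle(Dg)^\perp,\xi\rangle\le n\,g+|Dg|\,\sigma\,|\xi|\,.
\]
As $g\ge0$ has bounded Hessian, $|Dg|^2\le Cg$. Therefore
\begin{align*}
\int_{\Sigma'}\left(\tfrac12|\xi|^2-n\right)g\,d\nu&\le\int_{\Sigma'}\left(|Dg|\,\sigma+g\,|\phi|\right)|\xi|\,d\nu\\
&\le\tfrac14\int_{\Sigma'}|\xi|^2\,g\,d\nu+C\left(E^2+\|\phi\|^2\right).
\end{align*}
Since $\frac14|\xi|^2-n\ge1$, this gives $\int_{\Sigma'}g\,d\nu\le C(E^2+\|\phi\|^2)$. Combining this with \eqref{e:near}, Lemma \ref{l:stein} and Proposition \ref{p:dist} gives \eqref{e:grad}.

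Suppose now that $\phi=0$, so that $E=0$. Then $\Sigma$ contains $\cC_1$ and each $e_j$ is tangent almost everywhere. For $\psi\in C^\infty_c(\RR^N)$, \eqref{e:fv} with $X=\e^{|x|^2/4}\,\psi\,e_j$ becomes $\int\partial_j\psi\,d\mu=0$. Thus $\mu$ is invariant under translations along $Y$, and $\Sigma$ contains all of $\cC$. Since $F(\Sigma)=F_k$ by \eqref{e:grad}, it follows that $\Sigma=\cC$.
\end{proof}

\section{Uniqueness of blowups}\label{s:unique}

Move the point in Theorem \ref{t:main} to the origin in space-time, and let $\Sigma_t=\e^{t/2}\,M_{-\e^{-t}}$ be the rescaled MCF. Each $\Sigma_t$ is a measure satisfying \eqref{e:area}, and convergence will mean convergence of measures. Note that $F$, $Q$, $\cC(\Sigma)$ and the property of being $\epsilon$-cylindrical depend only on the measure. We use three standard facts, which hold in every codimension.

\begin{enumerate}
\item[(B1)] \emph{Brakke's inequality}, in Huisken's weighted form, \cite{B}, \cite{H}, \cite{I2}. For almost every $t$, $\Sigma_t$ is an integral varifold with $\bH\in L^2_{loc}$. For $t_1\le t_2$ and $0\le\psi\in C^\infty_c(\RR^N)$,
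\[
\int_{\Sigma_{t_2}}\psi\,d\nu-\int_{\Sigma_{t_1}}\psi\,d\nu\le\int_{t_1}^{t_2}\!\int_{\Sigma_t}\left(\langle\phi,D\psi\rangle-\psi\,|\phi|^2\right)d\nu\,dt\,.
\]
\item[(B2)] \emph{Tangent flows are self-similar}, \cite{H}, \cite{I1}, \cite{I2}, \cite{W1}. If $t_i\to\infty$ and $\Sigma_{t_i}\to\Gamma$, then $\Gamma$ is a shrinker and $\Sigma_{t_i+t}\to\Gamma$ for every $t$. The tangent flows are exactly the flows $\sqrt{-t}\,\Gamma$ for these limits.
\item[(B3)] \emph{Brakke's regularity theorem}, \cite{B}, \cite{KT}; see \cite{W2} for smooth flows. If $\Sigma^i_t$ are rescaled MCFs satisfying \eqref{e:area} and $\Sigma^i_t\to\cC$ for every $t\in(-1,1)$, where $\cC$ is a cylinder, then $\Sigma^i_0$ is $\epsilon_i$-close to $\cC$ with $\epsilon_i\to0$.
\end{enumerate}

Define the distance $d(\cC,\cC')$ between two cylinders to be $|\Pi_Y-\Pi_{Y'}|+|\Pi_Z-\Pi_{Z'}|$, where $\Pi$ denotes orthogonal projection. Uniqueness will follow from the next theorem, which is the discrete form of \eqref{e:o2} and \eqref{e:o3}.

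\begin{Thm}\label{t:discrete}
There exist $\epsilon>0$ and $C$ so that if $\Sigma_t$ is $\epsilon$-cylindrical for all $t\in[T,T+1]$ and $\delta=F(\Sigma_T)-F(\Sigma_{T+1})$, then
\begin{align}
F(\Sigma_T)-F_k&\le C\,\delta^{\frac12}\,,\label{e:d1}\\
d\left(\cC(\Sigma_T),\cC(\Sigma_{T+1})\right)&\le C\,\delta^{\frac34}\,.\label{e:d2}
\end{align}
\end{Thm}

We first record how integrals change along the flow. Write $Q_t=Q(\Sigma_t)$ and $S_t=S(\Sigma_t)$.

\begin{Lem}\label{l:flow}
Let $t_1\le t_2\le t_1+1$ and $\delta=F(\Sigma_{t_1})-F(\Sigma_{t_2})$. Then $\int_{t_1}^{t_2}\|\phi\|^2\,dt\le\delta$ and
\begin{align}
\Big|\int_{\Sigma_{t_2}}\psi\,d\nu-\int_{\Sigma_{t_1}}\psi\,d\nu\Big|&\le C\,\|\psi\|_{C^1}\,\delta^{\frac12}\quad\text{for }\psi\in C^\infty_c(\RR^N)\,,\label{e:f1}\\
\Big|Q_{t_2}-Q_{t_1}-2\int_{t_1}^{t_2}S_t\,dt\Big|&\le C\,\delta^{\frac34}\,.\label{e:f2}
\end{align}
\end{Lem}

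\begin{proof}
Using (B1) with the square of a cutoff function and absorbing gives $\int_{t_1}^{t_2}\|\phi\|^2\,dt\le C$. By this and \eqref{e:area}, (B1) extends to all smooth $\psi\ge0$ such that $\psi$ and $D\psi$ grow polynomially. In other words, the linear functional
\[
\cD(\psi)=\int_{\Sigma_{t_1}}\psi\,d\nu-\int_{\Sigma_{t_2}}\psi\,d\nu+\int_{t_1}^{t_2}\!\int_{\Sigma_t}\langle\phi,D\psi\rangle\,d\nu\,dt
\]
satisfies $\cD(\psi)\ge\int_{t_1}^{t_2}\int\psi\,|\phi|^2\,d\nu\,dt\ge0$ for these $\psi$. Since $\cD(1)=\delta\le C$, we get the first claim and $|\cD(\psi)|\le\delta\,\sup|\psi|$. These give \eqref{e:f1}.

The definition of $\cD$ also gives $\cD(|x|^8)\le C$. Let $\psi=\langle x,v\rangle\langle x,b\rangle$ for unit vectors $v$ and $b$. For every $r>0$ we have $|\psi|\le|x|^2\le r+r^{-3}|x|^8$, so $|\cD(\psi)|\le r\,\delta+C\,r^{-3}$. Optimizing in $r$ gives $|\cD(\psi)|\le C\,\delta^{3/4}$. This is \eqref{e:f2}, since $\int\langle\phi,D\psi\rangle\,d\nu=2\langle S_tv,b\rangle$ by the symmetry of $S_t$.
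\end{proof}

\begin{proof}[Proof of Theorem \ref{t:discrete}]
By Lemma \ref{l:flow}, $F(\Sigma_t)$ is non-increasing. Hence Proposition \ref{p:grad} gives $F(\Sigma_{T+1})-F_k\le C\|\phi\|$ for almost every $t\in[T,T+1]$. Integrating in $t$ bounds this by $C\delta^{1/2}$, and adding $\delta\le C\delta^{1/2}$ gives \eqref{e:d1}.

Let $\Pi_t$ be either of the projections $\Pi_Y$, $\Pi_Z$ for the cylinder $\cC(\Sigma_t)$. We claim that
\begin{equation}\label{e:DK}
|\Pi_t-\Pi_T|\le C\,|(Q_t-Q_T)\,\Pi_T|\,.
\end{equation}
This is the Davis--Kahan inequality, \cite{DK}. To prove it, let $v$ be an eigenvector of $Q_T$ in the range of $\Pi_T$, and $v'$ an eigenvector of $Q_t$ in the kernel of $\Pi_t$. Their eigenvalues $\lambda$ and $\lambda'$ are a definite distance apart, and $(\lambda'-\lambda)\langle v,v'\rangle=\langle(Q_t-Q_T)v,v'\rangle$. Summing squares over orthonormal bases of such eigenvectors bounds $|(I-\Pi_t)\Pi_T|^2$. This equals $\frac12|\Pi_t-\Pi_T|^2$ since the ranks agree, proving \eqref{e:DK}.

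We use \eqref{e:DK} twice. First, \eqref{e:f2} and $|S_t|\le C\|\phi\|$ give $|Q_t-Q_T|\le C\delta^{1/2}$, so $|\Pi_t-\Pi_T|\le C\delta^{1/2}$ on $[T,T+1]$. By Corollary \ref{c:S}, for almost every $t$,
\[
|S_t\,\Pi_T|\le|S_t\,\Pi_t|+|S_t|\,|\Pi_t-\Pi_T|\le C\,\|\phi\|^{\frac32}+C\,\delta^{\frac12}\,\|\phi\|\,.
\]
By H\"older's inequality, the integral of the right-hand side over $[T,T+1]$ is at most $C\delta^{3/4}$. Thus \eqref{e:f2} gives $|(Q_{T+1}-Q_T)\,\Pi_T|\le C\delta^{3/4}$, and \eqref{e:DK} now gives \eqref{e:d2}.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{t:main}]
The measures satisfying \eqref{e:area} form a compact metrizable space on which $F$ and $Q$ are continuous. Let $\Omega$ be the set of limits of $\Sigma_t$ along sequences $t_i\to\infty$. By (B2), $\Omega$ consists of shrinkers and contains a cylinder, and we must show that it is a single point. The function $F(\Sigma_t)$ decreases to $F_k$. By \eqref{e:f1}, the distance from $\Sigma_{t_1}$ to $\Sigma_{t_2}$ therefore goes to zero as $t_1\to\infty$ with $t_1\le t_2\le t_1+1$. It follows that $\Omega$ is connected, and that each of its points is a limit along integer times.

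Fix $\epsilon$ so that Proposition \ref{p:grad} and Theorem \ref{t:discrete} apply. The cylinders in $\Omega$ form a closed subset. This subset is also open. Indeed, suppose that $\Gamma_i\in\Omega$ converge to a cylinder. Each $\Gamma_i$ is a static rescaled MCF, so (B3) shows that $\Gamma_i$ is $\epsilon$-cylindrical for large $i$. It is then a cylinder by Proposition \ref{p:grad}. Thus $\Omega$ consists of cylinders. By (B2) and (B3), $\Sigma_t$ is $\epsilon$-cylindrical for all large $t$.

For large integers $T$, set $\Theta_T=F(\Sigma_T)-F_k\ge0$ and $\delta_T=\Theta_T-\Theta_{T+1}$. By \eqref{e:d1},
\[
\delta_T^{\frac34}\,\sqrt{\Theta_T}\le C\,\delta_T\le2C\,\sqrt{\Theta_T}\left(\sqrt{\Theta_T}-\sqrt{\Theta_{T+1}}\right).
\]
If $\Theta_T=0$, then $\delta_T=0$. In either case, \eqref{e:d2} gives
\[
d\left(\cC(\Sigma_T),\cC(\Sigma_{T+1})\right)\le C\left(\sqrt{\Theta_T}-\sqrt{\Theta_{T+1}}\right).
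\]
The right-hand side is summable, so $\cC(\Sigma_T)$ converges to a cylinder $\cC_\infty$. Finally, any $\Gamma\in\Omega$ is a cylinder and is the limit of $\Sigma_{T_i}$ for some integers $T_i\to\infty$. Hence $\Gamma=\cC(\Gamma)=\lim\cC(\Sigma_{T_i})=\cC_\infty$.
\end{proof}

\end{document}
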